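\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\title{A short proof that disjoint residue classes force a large gcd}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We show that the moduli of $k\geq2$ pairwise disjoint residue classes
  $a_i\pmod{m_i}$ satisfy
  \[
    \max_{1\leq i<j\leq k}\gcd(m_i,m_j)\geq\frac{k}{20(\log k)^2}.
  \]
  This implies and sharpens a recent theorem of Fornal and Sun. The argument
  needs only the Chinese remainder theorem, a greedy factorization of the
  moduli, and double counting.
\end{abstract}

\maketitle

\section{Introduction}

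Several questions in number theory come down to controlling the pairwise
greatest common divisors of a finite set of integers. This happens in the work
of Bondarenko and Seip on large values of the zeta function~\cite{bs}, in the
solution of the Duffin--Schaeffer problem by Koukoulopoulos and
Maynard~\cite{km}, and in the extremal problems of Green and Walker~\cite{gw}.
Here the integers will be the moduli of pairwise disjoint residue classes.

Disjointness depends on the moduli only through their gcds, because the
Chinese remainder theorem gives
\begin{equation}\label{eq:crt}
  (a+m\mathbb Z)\cap(a'+m'\mathbb Z)\neq\emptyset
  \quad\Longleftrightarrow\quad \gcd(m,m')\mid a-a'.
\end{equation}
Z.-W. Sun~\cite{sun} conjectured that among $k\geq2$ pairwise disjoint residue
classes there are always two whose moduli have gcd at least $k$. The classes
$1,\ldots,k\pmod k$ show that nothing more can be true. O'Bryant~\cite{obryant}
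confirmed the conjecture for $k\leq20$, and Zhu~\cite{zhu} treated its analogue
for cosets in groups when $k=3,4$. For general $k$, the best estimate we know
of is due to Fornal and Y.-C. Sun~\cite[Theorem~1.1]{fs}, namely
\begin{equation}\label{eq:fs}
  \max_{i<j}\gcd(m_i,m_j)
  \gg k\exp\!\left(-(2+o(1))\sqrt{\frac{\log k}{\log\log k}}\right).
\end{equation}
They combine a structural lemma for an edge-colored graph, a multiscale sieve
partition, and a positivity argument based on M\"obius inversion and Fourier
analysis.

We give a direct counting proof of a stronger bound.

\begin{thm}\label{thm:main}
  If $k\geq2$ and no two of the classes
  $a_1\pmod{m_1},\ldots,a_k\pmod{m_k}$ intersect, then
  \[
    \max_{1\leq i<j\leq k}\gcd(m_i,m_j)\geq\frac{k}{20(\log k)^2}.
  \]
\end{thm}

As $\log\log k=o(\sqrt{\log k/\log\log k})$, Theorem~\ref{thm:main} contains
\eqref{eq:fs}, even with the constant $2$ replaced by $0$. It does not settle
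Sun's conjecture.

Here is the idea. Write $d$ for the largest gcd. We enlarge each class
$a_i\pmod{m_i}$ to a class $a_i\pmod c$, where $c$ is the part of $m_i$ made of
its small primes, as selected by a greedy algorithm. The enlarged class gets
weight $c$, so that its average contribution at an integer is $1$. Among the
enlarged classes through a given integer, take one of largest weight, coming
from $m_j$, say. Disjointness forces each of the others to have a prime
$p\mid m_i/c$ in common with $m_j$. The greedy algorithm extends $p$ to a
divisor $pq>d$ of $m_i$ with $c\leq d/q$. So large a divisor identifies $i$,
and hence the total weight at our integer is at most
$\sum_{p\mid m_j}\sum_{q\leq d}d/q$. This suffices when the moduli have few
prime factors. When they have many, the algorithm can be started from almost
any of them, and counting all the starting points cancels the sum over $p$.

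Two observations are taken from \cite{fs}. One is that an integer above $d$
divides at most one modulus. The other, which underlies the weights and
Lemma~4.1 there, is that a modulus with many prime factors makes up for them
by having many maximal divisors in $[1,d]$. No result of \cite{fs} is used.
Separating the small primes of a modulus from the large ones, and sorting
moduli by the prime they share with a fixed one, are familiar devices in the
study of disjoint progressions; see \cite{es,croot,bfv}.

The last three papers concern the Erd\H{o}s--Stein problem, in which the
moduli are distinct and at most $x$. For bounded moduli,
Theorem~\ref{thm:main} gives an explicit form of \cite[Corollary~1.2]{fs}.

\begin{cor}
  Among $k\geq2$ pairwise disjoint residue classes with moduli at most $x$,
  there are two whose moduli are $gu$ and $gv$, where $\gcd(u,v)=1$ and
  \[
    g\geq\frac{k}{20(\log k)^2},\qquad
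    \max\{u,v\}\leq\frac{20x(\log k)^2}{k}.
  \]
\end{cor}

\begin{proof}
  Take a pair with the largest gcd, call this gcd $g$, and note that
  $u,v\leq x/g$.
\end{proof}

Section~\ref{sec:reduction} reduces Theorem~\ref{thm:main} to two
propositions. The first, which concerns a single modulus, is proved in
Section~\ref{sec:greedy}. The second, a weighted count over the family, is
proved in Section~\ref{sec:average}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:reduction}

The letters $p$ and $\ell$ denote primes, $\omega(m)$ is the number of
distinct prime factors of $m$, and $P^+(m)$ is the largest of them. Put
\[
  d=\max_{1\leq i<j\leq k}\gcd(m_i,m_j).
\]
By \eqref{eq:crt} we have $d\geq2$. Our goal is the inequality
$k\leq20d(\log d)^2$.

Deleting all prime factors greater than $d$ from the moduli changes none of
the pairwise gcds, so by \eqref{eq:crt} the classes stay disjoint. Thus we may
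suppose that no modulus has a prime factor greater than $d$. Let
\[
  I=\{i:m_i>d\}.
\]
The classes with $i\notin I$ are disjoint and each has density at least $1/d$,
whence
\begin{equation}\label{eq:small}
  k\leq d+|I|.
\end{equation}

For $i\in I$, define the set of \emph{starting primes} of $m_i$ by
\[
  \mathcal L_i=\Bigl\{\ell\mid m_i:\prod_{p\leq\ell}p^{v_p(m_i)}>d\Bigr\},
  \qquad t_i=|\mathcal L_i|.
\]
This set contains $P^+(m_i)$, and the prime factors of $m_i$ outside it have
product at most $d$. Therefore
\begin{equation}\label{eq:t}
  1\leq t_i\leq d,\qquad \omega(m_i)\leq t_i+\log_2d,
\end{equation}
where $\log_2$ is the logarithm to base $2$.

Our first proposition attaches a divisor of $m_i$ to each starting prime.

\begin{prop}\label{prop:greedy}
  Let $i\in I$ and $\ell\in\mathcal L_i$. There is a divisor
  $c=c(i,\ell)\leq d$ of $m_i$ such that, for every prime $p\mid m_i/c$,
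  \begin{enumerate}
    \item $p>c$;
    \item there is an integer $q$ satisfying
    \[
      2\leq q\leq d/c,\qquad pq\mid m_i,\qquad pq>d,\qquad
      \ell\in\{p,P^+(q)\}.
    \]
  \end{enumerate}
\end{prop}

These divisors will serve as the weights in the proof of the second.

\begin{prop}\label{prop:weighted}
  Every nonempty set $J\subseteq I$ satisfies
  \[
    \sum_{i\in J}t_i\leq 2d\log d\cdot\max_{j\in J}\omega(m_j).
  \]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given
  Proposition~\ref{prop:weighted}]
  By \eqref{eq:t}, the set $I$ is the union of the sets
  $J_T=\{i\in I:T\leq t_i<2T\}$, where $T=1,2,4,\ldots$ and $T\leq d$.
  Proposition~\ref{prop:weighted} and \eqref{eq:t} show that
  \[
    T|J_T|\leq2d\log d\,(2T+\log_2d).
  \]
  There are at most $1+\log_2d\leq2\log_2d$ values of $T$, and
  $\sum_T1/T\leq2$. Dividing by $T$, summing, and using \eqref{eq:small}, we
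  find that
  \[
    k\leq d+12d\log d\,\log_2d
    \leq\left(\frac1{(\log2)^2}+\frac{12}{\log2}\right)d(\log d)^2
    \leq20d(\log d)^2.
  \]
  If $d\leq k$, this gives $d\geq k/(20(\log k)^2)$. If $d>k$, the same bound
  holds because $20(\log k)^2>1$.
\end{proof}

\section{A greedy factorization}\label{sec:greedy}

We build a divisor of $m_i$ not exceeding $d$ by taking primes greedily, from
$\ell$ downwards. The number $c$ is what comes after the last prime that does
not fit.

\begin{proof}[Proof of Proposition~\ref{prop:greedy}]
  List the prime factors of $m_i$ that are at most $\ell$, with multiplicity
  and in nonincreasing order. Go through the list, accepting an entry if the
  product of the accepted entries then remains at most $d$, and rejecting it
  otherwise. The first entry is $\ell\leq d$, so it is accepted. The whole
  list has product greater than $d$, so some entry is rejected.

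  Let $\rho$ be the last rejected entry, let $b$ be the product of the entries
  accepted before it, and let $c$ be the product of all the entries after it
  (so $c=1$ if there are none). Then
  \[
    b\rho c\mid m_i,\qquad bc\leq d<b\rho,\qquad P^+(b)=\ell\geq\rho.
  \]
  In particular, $c\leq d$ and $c<\rho$. By the order of the list, every prime
  $p\mid m_i/c$ satisfies $p\geq\rho$. This proves (1).

  For (2), suppose first that $p\nmid b$, and take $q=b$. Then
  $2\leq q\leq d/c$ and $P^+(q)=\ell$. Also $pq\geq\rho b>d$, and $pq\mid m_i$
  because $p$ and $b$ are coprime divisors of $m_i$.

  If instead $p\mid b$, take $q=b\rho/p$. Then $\rho\leq q\leq b\leq d/c$, and
  $pq=b\rho$ divides $m_i$ and exceeds $d$. If $p\neq\ell$, then $\ell$ still
  divides $q$, and so $P^+(q)=\ell$.
\end{proof}

\section{Averaging and the weighted estimate}\label{sec:average}

It remains to compare the mean of a weighted sum of residue classes with its
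maximum.

\begin{proof}[Proof of Proposition~\ref{prop:weighted}]
  For an integer $x$, let $S(x)$ be the set of pairs $(i,\ell)$ with $i\in J$,
  $\ell\in\mathcal L_i$ and $x\equiv a_i\pmod{c(i,\ell)}$, and put
  \[
    F(x)=\sum_{(i,\ell)\in S(x)}c(i,\ell).
  \]
  The function $F$ is periodic. Each pair $(i,\ell)$ contributes $1$ to its
  mean, which is therefore $\sum_{i\in J}t_i$. So it suffices to show that
  $F(x)\leq2d\log d\cdot\max_{j\in J}\omega(m_j)$ for every $x$.

  Fix $x$ with $S(x)\neq\emptyset$, and choose $(j,\ell')\in S(x)$ for which
  $c'=c(j,\ell')$ is largest. Let $(i,\ell)\in S(x)$ and $c=c(i,\ell)$. We
  claim that
  \begin{equation}\label{eq:meet}
    \gcd(m_i/c,\,m_j)>1.
  \end{equation}
  If not, then $g=\gcd(m_i,m_j)$ is coprime to $m_i/c$, and so $g\mid c$.
  Hence $g\leq c\leq c'$. By Proposition~\ref{prop:greedy}(1), every prime
  factor of $m_j/c'$ exceeds $c'$, so $g$ is also coprime to $m_j/c'$, and
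  $g\mid c'$. It follows that $a_i\equiv x\equiv a_j\pmod g$, and disjointness
  forces $i=j$ by \eqref{eq:crt}. But then $g=m_i>d\geq c$, contrary to
  $g\mid c$. This proves \eqref{eq:meet}.

  For each $(i,\ell)\in S(x)$, choose a prime $p$ dividing the gcd in
  \eqref{eq:meet}, and then an integer $q$ as in
  Proposition~\ref{prop:greedy}(2). Call $(p,q)$ the \emph{label} of
  $(i,\ell)$. It satisfies
  \[
    p\mid m_j,\qquad 2\leq q\leq d,\qquad c(i,\ell)\leq d/q.
  \]
  The label determines $i$, since $pq\mid m_i$ and an integer greater than $d$
  divides at most one of the moduli. It leaves at most two choices for $\ell$,
  namely $p$ and $P^+(q)$. Thus no label is used more than twice, and
  \[
    F(x)\leq2\sum_{p\mid m_j}\sum_{q=2}^{d}\frac dq
    \leq2\,\omega(m_j)\,d\log d.\qedhere
  \]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{rmk}
  Almost one more logarithm can be saved by quoting the classical sieve bound
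  \cite[Chapter~3]{mv}: uniformly for $y,z\geq1$, there are $O(y/\log 2z)$
  integers $1<q\leq y$ all of whose prime factors exceed $z$. The integer $q$
  built in Section~\ref{sec:greedy} divides $b\rho$, so its prime factors all
  exceed $c$. Hence a pair with $c(i,\ell)\geq z$ has a label in which
  $q\leq d/z$ and all prime factors of $q$ exceed $z$. This gives
  \begin{align*}
    F(x)&=\sum_{z=1}^{d}\#\{(i,\ell)\in S(x):c(i,\ell)\geq z\}\\
    &\ll\omega(m_j)\sum_{z=1}^{d}\frac{d}{z\log2z}
    \ll\omega(m_j)\,d\log\log3d.
  \end{align*}
  The deduction in Section~\ref{sec:reduction} then yields
  \[
    \max_{i<j}\gcd(m_i,m_j)\gg\frac{k}{\log k\,\log\log3k}.
  \]
\end{rmk}

\end{document}
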